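\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[top=25mm, bottom=30mm, left=30mm, right=30mm]{geometry}
\newtheorem{Def}{\bf Definition}[section]
\newtheorem{Thm}[Def]{\bf Theorem}
\newtheorem{Lem}[Def]{\bf Lemma}
\newtheorem{Pro}[Def]{\bf Proposition}
\newtheorem{ThmA}{\bf Theorem}
\renewcommand{\theThmA}{\Alph{ThmA}}
\newtheorem{CorA}[ThmA]{\bf Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Sf}{\mathcal{S}_{\rm factor}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
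\newcommand{\ovt}{\mathbin{\overline{\otimes}}}
\newcommand{\wc}{\subset_{\rm w}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tN}{\widetilde{N}}
\newcommand{\tG}{\widetilde{\Gamma}}

\title{\bf A direct proof of the tensor factorization\\ property for fundamental groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Isono proved that $\cF(M\ovt B)=\cF(M)\cF(B)$ for every $\rm II_1$ factor $B$, whenever the non-amenable factor $M$ comes from a weakly amenable bi-exact group, a free product of diffuse algebras, or a wreath product with non-trivial amenable base. His proof rests on three structure theorems, one for each class. We give a short proof that needs none of them. Beyond textbook material it uses only Popa's intertwining criterion and its standard consequence for tensor factors. We also recover the stability of the class of fundamental groups under products and countable intersections.
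\end{abstract}

\section{\bf Introduction and main theorems}

A $\rm II_1$ factor $M$ has an amplification $M^t$ for each $t>0$, namely the corner of $M\ovt\B(\ell^2)$ given by a projection of trace $t$. The \textit{fundamental group}
$$\cF(M)=\{t\in\R_+^*\mid M^t\simeq M\}$$
goes back to Murray and von Neumann \cite{MV43}, who found it to be all of $\R_+^*$ for the hyperfinite factor. Proper subgroups first appeared in Connes's work on property (T) \cite{Co80}. Popa's deformation/rigidity theory then realized the trivial group \cite{Po01}, every countable subgroup \cite{Po03}, and many uncountable ones \cite{PV08}. We write $\Sf$ for the collection of fundamental groups of $\rm II_1$ factors with separable predual.

Because $(M\ovt B)^{st}\simeq M^s\ovt B^t$, the group $\cF(M\ovt B)$ always contains $\cF(M)\cF(B)$. Following Isono \cite{Is16}, we say that $M$ has \textit{property (TFF)} if the two groups are equal for every $\rm II_1$ factor $B$. The purpose of this article is to give a simple proof of his theorem on this property.

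\begin{ThmA}[{\cite[Theorem A]{Is16}}]\label{thmA}
Each of the following $\rm II_1$ factors has property (TFF):
\begin{itemize}
\item[$(1)$] $L\Gamma$, for a non-amenable ICC group $\Gamma$ that is bi-exact and weakly amenable;
\item[$(2)$] $M_1*M_2$, for diffuse tracial von Neumann algebras $M_1$ and $M_2$;
\item[$(3)$] $L(\Delta\wr\Lambda)$, for an amenable group $\Delta\neq\{e\}$ and a non-amenable group $\Lambda$.
\end{itemize}
\end{ThmA}

\begin{CorA}[{\cite[Corollary B]{Is16}}]\label{corB}
Every group in $\Sf$ is the fundamental group of a $\rm II_1$ factor with separable predual and property (TFF). The class $\Sf$ is closed under products $G\cdot H$ and under countable intersections.
\end{CorA}

The proof in \cite{Is16} invokes a substantial theorem in each case. Case (1) depends, through \cite{Is14}, on the theorem of Popa and Vaes on normalizers of relatively amenable subalgebras \cite{PV12}. Case (2) depends on its counterpart for amalgamated free products, due to Ioana and Vaes \cite{Io12,Va13}. Case (3) depends on a theorem of Sizemore and Winchester \cite{SW11}, which in turn uses the description of rigid subalgebras of wreath products in \cite{CPS11}.

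We know of no other proof of Theorem \ref{thmA} in the literature. Some related arguments are lighter, but they restrict $B$. The relative solidity results \cite[Proposition 7.3]{Is16} and \cite[Corollary 3.3]{Di24} require $B$ to have the W$^*$CMAP, and the treatment of Bernoulli crossed products in \cite[Theorem C]{IM19} requires $B$ to be full.

We work with a weak form of relative solidity, which we call \textit{property (S)}. It says that in a decomposition $M\ovt B=K\ovt L$, either $L$ intertwines into $B$ or $K$ is amenable relative to $B$. This is a version for tensor factors of the stable solidity of Drimbe and Vaes \cite{DV25}, who refer to \cite{PV12} for the groups in (1). Applying such a dichotomy to both sides of an isomorphism $M\ovt B\simeq M\ovt B^t$ gives (TFF). That device is Isono's, who used it for case (3) and for \cite[Proposition 7.1(2)]{Is16}; we reprove it in Proposition \ref{S to TFF}. Our contribution is to verify (S) directly in all three cases, with $B$ arbitrary.

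\begin{itemize}
\item In case (1), Ozawa's solidity argument \cite{Oz03} bounds a certain functional on algebraic tensors. Weak amenability extends the bound to all of $M\ovt B$ at the cost of a constant, and the constant is irrelevant. This resembles \cite[Proposition 7.3]{Is16}, but we approximate on $M$ instead of $B$. Neither weak compactness nor local reflexivity is needed.
\item Cases (2) and (3) follow from a single criterion, Proposition \ref{criterion}. Popa's spectral gap argument \cite{Po06a,Po06b} makes a deformation uniformly continuous on $L$. Since $L$ is a tensor factor, its relative commutant in the larger algebra is a factor, and connectedness of $[0,1]$ shows that the whole deformation is inner on $L$. Comparing the times $0$, $r$ and $s$, for suitable $r$ and $s$, finishes the proof. We never have to locate rigid subalgebras. For wreath products we use a deformation that exchanges each lamp with a second copy at an independent random time.
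\end{itemize}

The last step of the criterion adapts the mixing arguments of Popa \cite{Po03} and Peterson \cite{Pe06}. For free products it is close to the primeness proofs in \cite{Pe06,CH08,Ho15}, and unitaries implementing a deformation are studied in \cite{dSHHS19}. The free product deformation is that of \cite{IPP05}. The wreath product deformation is a variant of Popa's malleable deformation of Bernoulli shifts \cite{Po03}; see also \cite{Io06}.

Isono also proves results on strong primeness and prime factorization \cite[Theorem C and Proposition D]{Is16}. Our argument bypasses them, and we do not reprove them.

\section{\bf Preliminaries}

Every von Neumann algebra denoted by a capital letter carries a faithful normal tracial state $\tau$. Inclusions are unital and trace preserving unless a corner is indicated, and $E_Q$ is the trace preserving conditional expectation onto $Q$. No separability is assumed. We write $\odot$ for the algebraic tensor product and $u_g$ for the canonical unitaries of a group von Neumann algebra.

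\subsection*{\bf Bimodules and weak containment}

We call a $P$-$Q$-bimodule \textit{coarse} if it embeds in a direct sum of copies of $L^2(P)\otimes L^2(Q)$.

For $Q\subset N$, let $H_Q=L^2(N)\otimes_QL^2(N)$. This is the $N$-$N$-bimodule generated by a unit vector $\xi_Q$ whose state on $N\odot N^\op$ is
$$\varphi_Q(x\otimes y^\op)=\langle x\xi_Qy,\xi_Q\rangle=\tau(E_Q(x)y).$$
Let $\pi_Q$ be the representation of $N\odot N^\op$ on $H_Q$, and put $\|z\|_Q=\|\pi_Q(z)\|$. Thus $\pi_N$ is the representation on $L^2(N)$. An $N$-$N$-bimodule $H$ is \textit{weakly contained} in $H_Q$, written $H\wc H_Q$, if each $z\in N\odot N^\op$ acts on $H$ with norm at most $\|z\|_Q$. This relation is plainly transitive.

A linear functional $\varphi$ on $N\odot N^\op$ is \textit{$Q$-bounded} if $|\varphi(z)|\leq C\|z\|_Q$ for some constant $C$. If $\varphi_P$ is $Q$-bounded, then $H_P\wc H_Q$, whatever the constant. Indeed, $\varphi_P$ then extends to a positive functional on the norm closure of $\pi_Q(N\odot N^\op)$, and its GNS representation is $H_P$.

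If $N=M\ovt B$ and $Q\subset M$, then $H_{Q\ovt B}=(L^2(M)\otimes_QL^2(M))\otimes L^2(B)$. In particular
$$H_B=L^2(M)\otimes L^2(M)\otimes L^2(B),$$
and $\|\cdot\|_B$ restricts to the minimal tensor norm on $M\odot M^\op$. Recall that $P$ is amenable if and only if $x\otimes y^\op\mapsto\tau(xy)$ is bounded for the minimal norm on $P\odot P^\op$ (\cite{Co75}, \cite[Theorem 6.2.7]{BO08}). Therefore
\begin{equation}\label{amenable}
P\subset M\ \text{ and }\ H_P\wc H_B\quad\Longrightarrow\quad P\text{ is amenable.}
\end{equation}
We also need the following standard fact.

\begin{Lem}\label{Folner}
Let $N=L\Gamma\ovt B$ and let $\Sigma\leq\Gamma$ be amenable. Then $H_{L\Sigma\ovt B}\wc H_B$.
\end{Lem}
\begin{proof}
For a non-empty finite set $F\subset\Sigma$, consider the unit vector $\eta_F=|F|^{-1/2}\sum_{g\in F}u_g\xi_Bu_g^*$. For $x=\sum_ku_k\otimes x_k$ and $y=\sum_ku_k\otimes y_k$ in $N$,
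$$\langle x\eta_Fy,\eta_F\rangle=\frac1{|F|}\sum_{g,h\in F}\tau(x_{hg^{-1}}y_{gh^{-1}})=\sum_{k\in\Sigma}\frac{|F\cap kF|}{|F|}\,\tau(x_ky_{k^{-1}}).$$
Along a F{\o}lner net this tends to $\tau(E_{L\Sigma\ovt B}(x)y)$, so $\varphi_{L\Sigma\ovt B}$ is $B$-bounded.
\end{proof}

\subsection*{\bf Popa's intertwining technique}

The next two statements are the only results from deformation/rigidity theory quoted in the proof of Theorem \ref{thmA}. For the first one in the non-separable setting, see \cite[Theorem 4.3]{HI15}.

\begin{Thm}[\cite{Po01,Po03}]\label{Popa}
For $P,Q\subset N$ the following are equivalent, and we write $P\preceq_NQ$ when they hold.
\begin{itemize}
\item[$\rm(i)$] There are projections $p\in P$ and $q\in Q$, a unital normal $*$-homomorphism $\theta\colon pPp\to qQq$, and a non-zero partial isometry $v\in pNq$ with $xv=v\theta(x)$ for $x\in pPp$.
\item[$\rm(ii)$] No net $(u_i)$ in $\cU(P)$ satisfies $\|E_Q(au_ib)\|_2\to0$ for all $a,b\in N$.
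\item[$\rm(iii)$] The bimodule $H_Q$ has a non-zero $P$-central vector.
\end{itemize}
\end{Thm}

\begin{Lem}[{\cite[Proposition 12]{OP03}}]\label{OP}
Let $N=M\ovt B=K\ovt L$, where all four algebras are $\rm II_1$ factors. If $K\preceq_NB$, then a unitary conjugate of $K$ lies in $B^s$, for some $s>0$ and some identification $N=M^{1/s}\ovt B^s$.
\end{Lem}

In this situation, conjugate so that $K\subset B^s$ and put $Q=K'\cap B^s$. Then $L=K'\cap N=M^{1/s}\ovt Q$. Hence $Q$ is a factor and $N=M^{1/s}\ovt Q\ovt K$. Taking the relative commutant of $M^{1/s}$, we obtain
\begin{equation}\label{split}
B^s\simeq K\ovt Q\quad\text{and}\quad L\simeq M^{1/s}\ovt Q.
\end{equation}

\section{\bf Two observations on tensor decompositions}

\subsection*{\bf Property (S) and property (TFF)}

\begin{Def}\upshape
A $\rm II_1$ factor $M$ has \textit{property (S)} if, for every finite factor $B$ (possibly $\C$) and every decomposition $N=M\ovt B=K\ovt L$ with $K$ and $L$ of type $\rm II_1$, we have
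$$L\preceq_NB\quad\text{or}\quad H_K\wc H_B.$$
\end{Def}

The next argument is extracted from Isono's treatment of wreath products and from \cite[Lemma 3.4]{Is16}.

\begin{Pro}\label{S to TFF}
A non-amenable $\rm II_1$ factor $M$ with property (S) has property (TFF).
\end{Pro}
\begin{proof}
First, $M$ is prime. Indeed, suppose that $M=K\ovt L$ with $K$ and $L$ of type $\rm II_1$. Neither of them intertwines into $\C$. By (S) with $B=\C$ and \eqref{amenable}, both are amenable, and then so is $M$.

Now let $B$ be a $\rm II_1$ factor, put $N=M\ovt B$, and take $t\in\cF(N)$. Then $N=K\ovt L$ with $K\simeq M$ and $L\simeq B^t$. Property (S), for $K$ and for $M$ respectively, gives
$$\big(B\preceq_NL\ \text{ or }\ H_M\wc H_L\big)\quad\text{and}\quad\big(K\preceq_NB\ \text{ or }\ H_L\wc H_B\big).$$
The two weak containments together would give $H_M\wc H_B$, which \eqref{amenable} excludes. So $K\preceq_NB$ or $B\preceq_NL$.

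If $K\preceq_NB$, then \eqref{split} gives $B^t\simeq L\simeq(K\ovt Q)^{1/s}\simeq B$, so $t\in\cF(B)$.

If $B\preceq_NL$, then \eqref{split} with the roles exchanged gives $L^s\simeq B\ovt Q$ and $M\simeq K^{1/s}\ovt Q$. Since $M$ is prime, $Q\simeq\M_n$ for some $n$. Thus $B^{ts}\simeq B^n$ and $M\simeq M^{n/s}$, so that $t=(n/s)(ts/n)\in\cF(M)\cF(B)$.
\end{proof}

\subsection*{\bf Weak containment from almost central elements}

Let $N\subset\tN$, and let $(a_i)$ be a net in $\tN$ that is bounded in operator norm. Fix a cofinal ultrafilter $\omega$. The \textit{functional of the net} is
$$\varphi(x\otimes y^\op)=\lim_{i\to\omega}\tau(xa_iya_i^*),\qquad x,y\in N.$$
By the Cauchy--Schwarz inequality,
\begin{equation}\label{L2}
|\varphi(x\otimes y^\op)|\leq\sup_i\|a_i\|^2\,\|x\|_2\|y\|_2.
\end{equation}

\begin{Lem}\label{average}
Let $N=K\ovt L$ with $K$ and $L$ factors, and let $Q\subset N\subset\tN$. Let $(a_i)$ be a bounded net in $\tN$ with $\inf_i\|a_i\|_2>0$ and $\|xa_i-a_ix\|_2\to0$ for all $x\in K$. If its functional $\varphi$ is $Q$-bounded, then $H_K\wc H_Q$.
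\end{Lem}
\begin{proof}
The functional $x\mapsto\lim_\omega\tau(xa_ia_i^*)$ is a non-zero trace on the factor $K$, so it equals $c\tau$ with $c>0$. Hence $\varphi(x\otimes y^\op)=c\tau(xy)$ for $x,y\in K$.

Since $L'\cap N=K$, the mean ergodic theorem gives convex combinations $\Phi_j$ of the maps $\Ad u$, $u\in\cU(L)$, that converge to $E_K$ pointwise in $\|\cdot\|_2$. Each $\Phi_j\otimes\Phi_j^\op$ is a convex combination of inner automorphisms of $N\odot N^\op$, so it is contractive for $\|\cdot\|_Q$. By \eqref{L2}, the functionals $\varphi\circ(\Phi_j\otimes\Phi_j^\op)$ converge pointwise to $\varphi\circ(E_K\otimes E_K^\op)=c\varphi_K$. So $\varphi_K$ is $Q$-bounded.
\end{proof}

\section{\bf Proof of Theorem \ref{thmA}}\label{main section}

The factors in Theorem \ref{thmA} are non-amenable: in (1) and (3) the group is non-amenable, and in (2) the factor contains $L\F_2$. By Proposition \ref{S to TFF}, it remains to verify (S).

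\subsection*{\bf Bi-exact groups}

Let $M=L\Gamma$ be as in (1). The definitions \cite[Definitions 15.1.2 and 12.3.1]{BO08} supply the following.
\begin{itemize}
\item Bi-exactness gives probability measures $\mu_\gamma$ on $\Gamma$, for $\gamma\in\Gamma$, such that $\|\mu_{g\gamma h}-g\mu_\gamma\|_1\to0$ as $\gamma\to\infty$, for all $g,h\in\Gamma$.
\item Weak amenability gives a constant $C$ and finitely supported functions $f_j$ on $\Gamma$, tending to $1$ pointwise, such that the normal maps $m_j\colon u_g\mapsto f_j(g)u_g$ on $M$ satisfy $\|m_j\|_{\rm cb}\leq C$.
\end{itemize}

Let $N=M\ovt B=K\ovt L$ and assume that $L\not\preceq_NB$. Take a net $a_i\in\cU(L)$ with $\|E_B(u_g^*a_i)\|_2\to0$ for every $g\in\Gamma$. It commutes with $K$. By Lemma \ref{average}, it suffices to show that its functional $\varphi$ is $B$-bounded.

Define an isometry $V\colon\ell^2(\Gamma)\to\ell^2(\Gamma)\otimes\ell^2(\Gamma)$ by $V\delta_\gamma=\sum_k\mu_\gamma(k)^{1/2}\,\delta_k\otimes\delta_{k^{-1}\gamma}$ (compare \cite[Lemma 15.1.4]{BO08}). Then
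$$V^*\big(u_g(V\delta_\gamma)u_h\big)=\big\langle(g\mu_\gamma)^{1/2},\mu_{g\gamma h}^{1/2}\big\rangle\,\delta_{g\gamma h},$$
and the coefficient tends to $1$ as $\gamma\to\infty$. Put $\mathcal N=\C\Gamma\odot B$. It follows that
$$(V\otimes1)^*\pi_B(z)(V\otimes1)-\pi_N(z)\in\K(\ell^2(\Gamma))\odot\B(L^2(B)),\qquad z\in\mathcal N\odot\mathcal N^\op.$$
Each coordinate of the unit vectors $a_i\in\ell^2(\Gamma)\otimes L^2(B)$ tends to $0$ in $L^2(B)$. So $\|Ta_i\|\to0$ for every $T\in\K(\ell^2(\Gamma))\odot\B(L^2(B))$. Since $\varphi(z)=\lim_\omega\langle\pi_N(z)a_i,a_i\rangle$, we get
\begin{equation}\label{AO}
|\varphi(z)|\leq\|z\|_B,\qquad z\in\mathcal N\odot\mathcal N^\op.
\end{equation}

Now take any $z\in N\odot N^\op$, and let $z_j\in\mathcal N\odot\mathcal N^\op$ be obtained by applying $m_j\otimes\id_B$ to both legs of $z$. The operator $\pi_B(z)$ lies in $M\ovt M^\op\ovt\B(L^2(B))$, and
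$$\pi_B(z_j)=(m_j\otimes m_j^\op\otimes\id)(\pi_B(z)).$$
This is clear for $z=x\otimes y^\op$ with $x,y\in M\odot B$, and both sides are separately normal in $x$ and $y$. Hence $\|z_j\|_B\leq C^2\|z\|_B$. Since $|f_j|\leq C$ and $f_j\to1$ pointwise, $m_j\otimes\id_B$ tends to the identity pointwise in $\|\cdot\|_2$. By \eqref{L2} and \eqref{AO},
$$|\varphi(z)|=\lim_j|\varphi(z_j)|\leq C^2\|z\|_B.$$
This proves Theorem \ref{thmA}(1).\qed

\subsection*{\bf A criterion in terms of deformations}

By a \textit{deformation} of $N$ we mean an inclusion $N\subset\tN$ and a pointwise $\|\cdot\|_2$-continuous path $(\alpha_t)_{t\in[0,1]}$ of trace preserving automorphisms of $\tN$, with $\alpha_0=\id$, such that
$$E_N\circ\alpha_s^{-1}\circ\alpha_t\ \text{ is a positive operator on }L^2(N)\text{ for all }s,t.$$
Positivity takes the place of Popa's transversality inequality \cite[Lemma 2.1]{Po06a}. If $(\alpha_t)$ is a deformation of $M$, then $(\alpha_t\otimes\id)$ is a deformation of $M\ovt B$.

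We say that $K\subset N$ has \textit{spectral gap} if $\|a_n\|_2\to0$ for every bounded sequence $a_n\in\tN$ such that $E_N(a_n)=0$ and $\|xa_n-a_nx\|_2\to0$ for all $x\in K$. Constant sequences then show that $K'\cap\tN\subset N$. A subgroup $\cG\leq\cU(N)$ is \textit{rigid} if
$$\lim_{t\to s}\,\sup_{u\in\cG}\|\alpha_t(u)-\alpha_s(u)\|_2=0\quad\text{for every }s\in[0,1].$$

\begin{Lem}\label{rigid}
Let $(\alpha_t)$ be a deformation of $N$.
\begin{itemize}
\item[$(1)$] If $K\subset N$ has spectral gap, then $\cU(K'\cap N)$ is rigid.
\item[$(2)$] If $\cG$ is rigid and $\cG'\cap\tN$ is a factor, then there are unitaries $w_t\in\tN$ such that $\alpha_t(x)=w_txw_t^*$ for all $x\in\cG''$ and $t\in[0,1]$.
\end{itemize}
\end{Lem}
\begin{proof}
(1) Let $t_n\to s$ and $u_n\in\cU(K'\cap N)$, and put $\beta_n=\alpha_s^{-1}\alpha_{t_n}$. For $x\in K$, the unitary $\beta_n(u_n)$ commutes with $\beta_n(x)$, which tends to $x$. So $a_n=\beta_n(u_n)-E_N\beta_n(u_n)$ asymptotically commutes with $K$, and $\|a_n\|_2\to0$. The operator $T_n=E_N\beta_n$ on $L^2(N)$ satisfies $0\leq T_n\leq1$. Therefore
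$$\|\alpha_{t_n}(u_n)-\alpha_s(u_n)\|_2^2=2\langle(1-T_n)u_n,u_n\rangle\leq2\langle(1-T_n^2)u_n,u_n\rangle=2\|a_n\|_2^2\to0.$$

(2) Call $s$ and $t$ equivalent if $\alpha_s|_\cG$ and $\alpha_t|_\cG$ are conjugate by a unitary of $\tN$. As $[0,1]$ is connected, it suffices to show that the classes are open.

For $t$ near $s$ we have $\|\alpha_t(u)\alpha_s(u)^*-1\|_2\leq1/2$ for all $u\in\cG$. Let $w\in\tN$ be the element of least $\|\cdot\|_2$ in the closed convex hull of these unitaries $\alpha_t(u)\alpha_s(u)^*$. Then $w\neq0$, and $\alpha_t(u)w=w\alpha_s(u)$ for $u\in\cG$ by uniqueness.

Let $R$ be the relative commutant in $\M_2(\tN)$ of $\{\mathrm{diag}(\alpha_t(u),\alpha_s(u))\mid u\in\cG\}$. Its two diagonal corners are isomorphic to $\cG'\cap\tN$, hence are factors, and $0\neq we_{12}\in R$. So $R$ is a finite factor. The projections $e_{11},e_{22}\in R$ have the same trace and are thus equivalent in $R$. This says that $w$ can be replaced by a unitary.
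\end{proof}

\begin{Pro}\label{criterion}
Let $M$ be a $\rm II_1$ factor with a deformation $(\alpha_t)$ on $\tM$. Suppose that there are $r,s\in[0,1]$ and a von Neumann subalgebra $P\subset\tM$, containing $M$ and $\alpha_r(M)$, such that:
\begin{itemize}
\item[$\rm(a)$] $(L^2(\tM)\ominus L^2(M))\otimes L^2(B)\wc H_B$ as bimodules over $M\ovt B$, for every $B$;
\item[$\rm(b)$] $L^2(\tM)\ominus L^2(P)$ is a coarse $M$-$M$-bimodule for the actions $x\cdot\xi\cdot y=\alpha_r(x)\xi y$;
\item[$\rm(c)$] $\alpha_s(M)\not\preceq_{\tM}P$.
\end{itemize}
Then $M$ has property (S).
\end{Pro}
\begin{proof}
Let $N=M\ovt B=K\ovt L$, and suppose that neither $L\preceq_NB$ nor $H_K\wc H_B$ holds. Put $\tN=\tM\ovt B$ and write $\alpha_t$ for $\alpha_t\otimes\id$.

By (a), the functional of any bounded sequence in $\ker E_N$ is $B$-bounded. So $K$ has spectral gap, by Lemma \ref{average}. A central element of $L'\cap\tN$ commutes with $K$. It therefore lies in $N$, where it commutes with both $K$ and $L$ and so is a scalar. Thus $L'\cap\tN$ is a factor, and Lemma \ref{rigid} gives unitaries $w_t$ with $\alpha_t=\Ad w_t$ on $L$.

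For $k\in K$ put $y_k=w_rw_s^*\alpha_s(k)w_s$. Then
$$\alpha_r(l)y_k=w_rw_s^*\alpha_s(kl)w_s=y_kl,\qquad l\in L.$$
So $y_k-E_{P\ovt B}(y_k)$ is an $L$-central vector in the bimodule of (b) tensored with $L^2(B)$. That bimodule embeds in a direct sum of copies of $H_B$. Since $L\not\preceq_NB$, the vector is zero. Hence $y_kl\in P\ovt B$ for all $k$ and $l$, and consequently
$$w_rw_s^*\,\alpha_s(N)\,w_s\subset P\ovt B.$$

By (c), there is a net $u_i\in\cU(M)$ with $\|E_P(a\alpha_s(u_i)b)\|_2\to0$ for all $a,b\in\tM$. Then $\|E_{P\ovt B}(a\alpha_s(u_i)b)\|_2\to0$ for $a,b\in\tM\odot B$, and by Kaplansky's density theorem for all $a,b\in\tN$. But for $a=w_rw_s^*$ and $b=w_s$ this norm is always $1$, a contradiction.
\end{proof}

\subsection*{\bf Free products}

We recall the deformation of \cite{IPP05} for $M=*_nM_n$, allowing infinitely many components for use in Section \ref{corollary section}. Let $\F$ be the free group with one generator $v_n$ for each $n$. We regard its elements as unitaries of
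$$\tM=M*L\F=*_n(M_n*L\Z).$$
Write $v_n=e^{ih_n}$ with $-\pi\leq h_n\leq\pi$, and let $\alpha_t=*_n\Ad e^{ith_n}$ for $t\in\R$. This is a continuous one-parameter group. The map $E_M\alpha_t$ multiplies a reduced word of length $\ell$ in the $M_n$ by $|\tau(e^{ith_1})|^{2\ell}$, so it is positive on $L^2(M)$. Thus $(\alpha_t)$ is a deformation.

The $M$-$M$-bimodule $L^2(\tM)\ominus L^2(M)$ is coarse. Indeed, it equals $L^2(M)\otimes W\otimes L^2(M)$, where $W$ is the closed span of the reduced words of $M*L\F$ that begin and end in $L\F$. So (a) and (b) hold with $P=M$ and $r=0$.

For (c) take $s=1$. As $M_1$ and $M_2$ are diffuse, they contain unitaries $x_1$ and $x_2$ of trace zero. Then
$$\alpha_1((x_1x_2)^k)=v_1x_1(v_1^{-1}v_2)x_2(v_2^{-1}v_1)\cdots x_2v_2^{-1}$$
is a reduced word of length $4k+1$ in $M*L\F$. If $a$ and $b$ are fixed reduced words and $k$ is large, then $a\alpha_1((x_1x_2)^k)b$ is a combination of reduced words of length at least $2$, and $E_M$ annihilates it. By density, $\alpha_1(M)\not\preceq_{\tM}M$. This proves Theorem \ref{thmA}(2).\qed

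\subsection*{\bf Wreath products}

Let $\Gamma=\Delta\wr\Lambda=\Delta^{(\Lambda)}\rtimes\Lambda$, where $\Delta^{(\Lambda)}=\bigoplus_\Lambda\Delta$, and let $M=L\Gamma$. Put
$$\tG=(\Delta\times\Delta\times\Z)\wr\Lambda,\qquad\Gamma_0=(\Delta\times\Delta)\wr\Lambda\leq\tG,\qquad\tM=L\tG,\qquad P=L\Gamma_0.$$
We embed $\Gamma$ in $\Gamma_0$ using the first copy of $\Delta$, and write $\Gamma'$ for the subgroup obtained from the second copy. Identify $L\Z$ with $L^\infty[0,1]$, and define an automorphism $\sigma_t$ of $L\Delta\ovt L\Delta\ovt L^\infty[0,1]$ by
$$\sigma_t(x\otimes y\otimes f)=y\otimes x\otimes f1_{[0,t]}+x\otimes y\otimes f1_{(t,1]}.$$
Let $\alpha_t$ act as $\sigma_t$ at every site of $\Lambda$ and as the identity on $L\Lambda$. This is a continuous path of trace preserving automorphisms of $\tM$, with $\alpha_0=\id$, and $\alpha_1$ carries $\Gamma$ onto $\Gamma'$. If the $\Delta^{(\Lambda)}$-component of $g\in\Gamma$ has $\ell$ non-trivial coordinates, then
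$$\langle\alpha_t(u_g),\alpha_s(u_h)\rangle=\delta_{g,h}(1-|t-s|)^{\ell},\qquad h\in\Gamma.$$
So $(\alpha_t)$ is a deformation. We check the hypotheses of Proposition \ref{criterion} with $r=1$ and $s=1/2$. Note that a non-trivial element $d$ of $(\Delta\times\Delta\times\Z)^{(\Lambda)}$ has finite non-empty support, so its stabilizer $\Lambda_d\leq\Lambda$ is finite.

(a) We have $\tG=(\{e\}\times\Delta\times\Z)^{(\Lambda)}\rtimes\Gamma$. So $\tG\setminus\Gamma$ is a union of double cosets $\Gamma d\Gamma$, with $d\neq e$ in this normal subgroup. For $g,h\in\Gamma$, the equation $gdh=d$ holds exactly when $h=g^{-1}$ and $g$ lies in the amenable group $\Sigma_d=\Delta^{(\Lambda)}\rtimes\Lambda_d$. Hence $\ell^2(\Gamma d\Gamma)\simeq L^2(M)\otimes_{L\Sigma_d}L^2(M)$, and Lemma \ref{Folner} gives (a).

(b) The set $\tG\setminus\Gamma_0$ is a union of double cosets $\Gamma'c\Gamma$, with $c\in\Z^{(\Lambda)}$ non-trivial. Suppose that $g'ch=c$ with $g'\in\Gamma'$ and $h\in\Gamma$. Projecting onto $\Gamma_0$ gives $g'=h^{-1}\in\Gamma'\cap\Gamma=\Lambda$, and then $g'\in\Lambda_c$. So $\Gamma'\times\Gamma$ acts on $\tG\setminus\Gamma_0$ with finite stabilizers. Its representation on $\ell^2(\tG\setminus\Gamma_0)$ therefore embeds in a multiple of the regular representation, which is (b).

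(c) Fix $g\in\Delta\setminus\{e\}$. For a finite set $F\subset\Lambda$, let $x_F=\bigotimes_Fu_g\in\cU(M)$. At each site, $E_P$ integrates over $[0,1]$. It sends $\sigma_{1/2}(u_g\otimes1\otimes1)$ to $\frac12(u_g\otimes1+1\otimes u_g)$, whose $\|\cdot\|_2$-norm is $2^{-1/2}$. So if $c,c'\in\Z^{(\Lambda)}$ are supported in a finite set $F_0$, then
$$\|E_P(u_c\,\alpha_{1/2}(x_F)\,u_{c'})\|_2\leq2^{-|F\setminus F_0|/2}\longrightarrow0\quad\text{as }|F|\to\infty.$$
Now $\tG=\Gamma_0\Z^{(\Lambda)}=\Z^{(\Lambda)}\Gamma_0$ and $E_P$ is $P$-bimodular. By density, the convergence persists with arbitrary elements of $\tM$ in place of $u_c$ and $u_{c'}$. As $\Lambda$ is infinite, this gives (c).

This proves Theorem \ref{thmA}(3), and the proof of Theorem \ref{thmA} is complete.\qed

\section{\bf Proof of Corollary \ref{corB}}\label{corollary section}

We follow the construction of \cite[Section 6]{Is16}. Like that construction, ours uses the following two published results.
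\begin{itemize}
\item The factor $N_0=L\F_2*L(\Z^2\rtimes\mathrm{SL}(2,\Z))$ satisfies $\cF(N_0)=\{1\}$ \cite[Corollary 6.4]{IPP05}.
\item For $\rm II_1$ factors $M_n$ and $0<t\leq1$, one has $(*_{n\in\N}M_n)^t\simeq*_{n\in\N}M_n^t$ \cite[Theorem 1.5]{DR99}.
\end{itemize}
Isono also quotes the Kurosh type theorem of Houdayer and Ueda \cite{HU15}, which extends \cite{Oz04,IPP05,Pe06}. The special case that is needed follows from Lemma \ref{rigid} and standard arguments of \cite{Oz04,IPP05}, so we include a proof. It uses two elementary facts.
\begin{itemize}
\item[(F1)] Let $R=*_iR_i$, and let $R_I$ and $R_J$ be the subalgebras generated by the components with indices in $I$ and in $J$. As an $R_I$-$R_J$-bimodule, $L^2(R)$ is the direct sum of a coarse bimodule and the bimodule generated by $1$. The latter has coefficient $\tau(xy)=\tau(E_{R_{I\cap J}}(x)y)$, so it too is coarse if $I\cap J=\emptyset$.
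\item[(F2)] Let $H$ be a coarse $R_1$-$R_2$-bimodule, $A\subset pR_1p$ a diffuse subalgebra, and $\theta\colon A\to R_2$ a $*$-homomorphism. If $\xi\in pH$ satisfies $x\xi=\xi\theta(x)$ for all $x\in A$, then $\xi=0$.
\end{itemize}
In (F1), the coarse summand is $L^2(R_I)\otimes W\otimes L^2(R_J)$, where $W$ is the closed span of the non-empty reduced words that begin outside $I$ and end outside $J$. For (F2), take $x_n\in\cU(A)$ tending weakly to $0$. Approximating $\xi$ by sums of elementary tensors gives $\|\xi\|^2=\langle x_n\xi,\xi\theta(x_n)\rangle\to0$.

\begin{Lem}\label{Kurosh}
Let $M=*_{n\in\N}M_n=*_{k\in\N}P_k$, where every $M_n$ and every $P_k$ is a tensor product of two non-amenable $\rm II_1$ factors. Then each $P_k$ is unitarily conjugate to some $M_n$.
\end{Lem}
\begin{proof}
Write $P=P_k=K\ovt L$ with $K$ and $L$ non-amenable. By (F1) and (F2), $P'\cap M=\C$. Let $(\alpha_t)$ be the deformation of $*_nM_n$ from Section \ref{main section}. Since $L^2(\tM)\ominus L^2(M)$ is coarse, $K$ and $L$ have spectral gap. Otherwise Lemma \ref{average}, with $N=P$ and $Q=\C$, would make one of them amenable by \eqref{amenable}. Hence $P'\cap\tM=\C$, and the group $\cU(K)\cU(L)$ is rigid by Lemma \ref{rigid}(1). Lemma \ref{rigid}(2) gives a unitary $w\in\tM$ with $\alpha_1(x)w=wx$ for $x\in P$.

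We decompose the $M$-$M$-bimodule $L^2(\tM)$, with actions $x\cdot\xi\cdot y=\alpha_1(x)\xi y$. The algebras $gM_ng^{-1}$, for $(g,n)\in\F\times\N$, are free. If $R$ is the algebra they generate, then $L^2(\tM)=\bigoplus_{g\in\F}L^2(R)g$. The summand indexed by $g$ is $L^2(R)$, viewed as a bimodule over $\alpha_1(M)=R_I$ and $gMg^{-1}=R_J$, where $I=\{(v_n,n)\mid n\in\N\}$ and $J=\{g\}\times\N$. The set $I\cap J$ equals $\{(v_n,n)\}$ if $g=v_n$, and is empty for all other $g$. By (F1), $L^2(\tM)$ is the direct sum of $\bigoplus_nH_{M_n}$ and a coarse bimodule. Since $w$ is $P$-central, (F2) shows that $P\preceq_MM_n$ for some $n$.

Take $p,q,\theta,v$ as in Theorem \ref{Popa}(i). Then $vv^*=p$, because $P'\cap M=\C$. The projection $v^*v$ commutes with $\theta(pPp)$, so it lies in $M_n$ by (F1) and (F2). Hence $v^*Pv\subset M_n$. Cutting $v$ on the left by a projection of $P$, we may assume that $\tau(p)=1/d$ with $d\in\N$. Choose partial isometries $a_1,\dots,a_d\in P$ and $b_1,\dots,b_d\in M_n$ with $a_i^*a_i=p$, $b_i^*b_i=v^*v$ and $\sum_ia_ia_i^*=\sum_ib_ib_i^*=1$. Then $u=\sum_ia_ivb_i^*$ is a unitary with $u^*P_ku\subset M_n$.

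By symmetry, $u_1^*M_nu_1\subset P_l$ for some unitary $u_1$ and some $l$. So $z=uu_1$ satisfies
$$z^*P_kz\subset u_1^*M_nu_1\subset P_l.$$
Apply (F1) and (F2) to the relation $xz=z(z^*xz)$, $x\in P_k$. They give first $l=k$ and then $z\in P_k$. Both inclusions are therefore equalities.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corB}]
Let $G_n\in\Sf$ for $n\in\N$. Choose $\rm II_1$ factors $B_n$ with separable predual and $\cF(B_n)=G_n$, using the same factor whenever the same group recurs. Put
$$M_n=N_0\ovt(N_0\ovt B_n)\quad\text{and}\quad M=*_{n\in\N}M_n.$$
By Theorem \ref{thmA}(2), both $N_0$ and $M$ have (TFF). In particular $\cF(M_n)=G_n$.

Let $0<t\leq1$, so that $M^t\simeq*_nM_n^t$. If $t\in\bigcap_nG_n$, this gives $t\in\cF(M)$. Conversely, suppose that $t\in\cF(M)$ and fix $n$. By Lemma \ref{Kurosh}, $M_n\simeq M_m^t$ for some $m$. Comparing fundamental groups gives $G_n=G_m$. Hence $M_n\simeq M_m$, and $t\in G_n$.

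So $\bigcap_nG_n$ is the fundamental group of $M$, which has separable predual and property (TFF). A constant sequence $G_n=G$ gives the first assertion. Finally, take such an $M$ with $\cF(M)=G$, and a $\rm II_1$ factor $B$ with separable predual and $\cF(B)=H$. Then $G\cdot H=\cF(M\ovt B)$ belongs to $\Sf$.
\end{proof}

\end{document}
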